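# Complete classification of local conservation laws in the kicked quantum Potts chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all driving parameters at which the kicked $n$-state Potts chain with $n\ge3$ has a local conserved charge. The protocol is known to be integrable when its two steps have equal duration, and equal durations were believed to be necessary. We prove that local charges exist on exactly two curves. One is the known line. The other is the unitary continuation of Baxter's antiferromagnetic critical line, on which we construct the charges explicitly. At every other nontrivial point, no non-scalar operator of finite range keeps a bounded range under the evolution. No symmetry or translation invariance of the operator is assumed. We also prove that the transfer-matrix charges on the known line are complete among translation-invariant local charges, except possibly at the dual-unitary points.

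## I. Introduction

Local conservation laws prevent a periodically driven chain from heating to infinite temperature, so it is important to know exactly when a protocol has them. Lotkov, Gritsev, Fedorov and Kurlov [1] addressed this question for the kicked Potts chain, written as a two-step protocol in the Temperley-Lieb (TL) algebra. They found the first charges for equal step durations $T_1=T_2$ and conjectured integrability there. Since their shortest charge requires $T_1=T_2$, they also concluded that all higher charges require it.

The conjecture has since been settled. Miao and Vernier [2] obtained two infinite families of charges for every $n$ from the star-triangle relation. Miao, Gritsev and Kurlov [3] placed the protocol in a general Yang-Baxter framework, extending Ref. [4]. Claeys and Lamacraft [5] explained the entanglement-generating points of Ref. [1] through dual unitarity. These works construct charges, but they do not exclude them at other parameters.

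For Hamiltonians, charges can be excluded by Shiraishi's analysis of the longest operator strings [6,7]. For circuits, Holden-Dye, Masanes and Pal [8] characterized the charges in the dual-unitary case. De Roeck, Hannani and Mehta [9] proved that if one member of an analytic family of circuits has no charges, then almost every member has none. Their argument does not locate the exceptional set.

In this paper we find that set exactly for the Potts protocol. It is larger than expected in Ref. [1], because it contains a second curve with $T_1\neq T_2$. The Yang-Baxter structure behind this curve is the staggered one discovered by Baxter for the classical antiferromagnet [10,11]. Our main result is that there is no further curve and no isolated integrable point.

The paper is organized as follows. Section II defines the protocol and states the theorem. Section III constructs the charges, and Sec. IV excludes all others. We conclude in Sec. V. The Appendix proves an irreducibility property used in Sec. IV.

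## II. Kicked $n$-state Potts model

### A. Protocol and main result

Each site $y\in\mathbb Z$ carries a spin $\sigma_y\in\{1,\dots,n\}$. Let $\beta=\sqrt n$ and $|+\rangle=\beta^{-1}\sum_\sigma|\sigma\rangle$. The operators
$$u_{2y-1}=\beta\,|+\rangle\langle+|_y,\qquad u_{2y}=\beta\,\delta_{\sigma_y,\sigma_{y+1}}$$
obey the TL relations $u_j^2=\beta u_j$, $u_ju_{j\pm1}u_j=u_j$, and commute for $|i-j|>1$. The Floquet operator is
$$U_F=\prod_{j\ \rm odd}R_j\prod_{j\ \rm even}R_j,\qquad R_j=1+x_ju_j. \tag{1}$$
Here $x_j=(w-1)/\beta$ for even $j$ and $x_j=(v-1)/\beta$ for odd $j$, with $w=e^{i\theta}$ and $v=e^{i\varphi}$. In the notation of Ref. [1], $w=e^{-i\beta T_1}$ and $v=e^{-i\beta T_2}$. For its qutrit chain, $\theta=3JT$ and $\varphi=3fT$.

The even gates are diagonal, with entries $W(\sigma,\sigma')=1+(w-1)\delta_{\sigma\sigma'}$. The odd gates are the one-site kicks $K(\sigma,\sigma')=\delta_{\sigma\sigma'}+(v-1)/n$. We assume $w,v\ne1$, since otherwise all nontrivial gates commute.

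An operator has *finite range* if it is a formal sum of terms, each acting on at most $r$ consecutive sites, for some $r$. The terms may depend arbitrarily on position. A *local charge* is a non-scalar operator of finite range with $U_FQU_F^\dagger=Q$. Define
$$\Phi=2wv+(n-2)(w+v)+2. \tag{2}$$

**Theorem.** *Let $n\ge3$ and $w,v\neq1$.*

1. *If $w=v$ or $\Phi=0$, there are infinitely many linearly independent translation-invariant local charges.*
2. *Otherwise, for every non-scalar $Q$ of finite range, the range of $U_F^tQU_F^{-t}$ is unbounded as $t\to\infty$. In particular, no power of $U_F$ has a local charge.*
3. *If $w=v$ and $|w-1|^2\ne n$, every translation-invariant local charge is a linear combination of the identity, the charges of Sec. III A, and their mirror images.*

In terms of the angles, $\Phi=0$ reads
$$(4-n)\sin\tfrac\theta2\sin\tfrac\varphi2=n\cos\tfrac\theta2\cos\tfrac\varphi2 .$$
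The qutrit chain of Ref. [1] therefore has local charges exactly when $e^{3iJT}=e^{3ifT}$ or $\tan(3JT/2)\tan(3fT/2)=3$.

### B. Operator strings

We split site $y$ into two *strands*, labelled $2y-1$ and $2y$. The algebra $\mathcal A_{[i,j]}$ is generated by all operators on sites with both strands in $[i,j]$, and by diagonal operators on sites with one strand there. Thus $u_j\in\mathcal A_{[j,j+1]}$.

Let $\tau$ be the normalized trace and $\|X\|^2=\tau(X^\dagger X)$. Let $E_{\ge i}$ and $E_{\le j}$ be the orthogonal projections onto $\mathcal A_{\ge i}$ and $\mathcal A_{\le j}$. They are commuting conditional expectations. Removing one strand either deletes the off-diagonal part on a site or averages over a spin. A direct check gives
$$E_{\ge j+1}(u_j)=\beta^{-1},\qquad u_jXu_j=\beta E_{\ge j+2}(X)\,u_j\quad(X\in\mathcal A_{\ge j+1}), \tag{3}$$
together with the mirror images of these relations.

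For $j>i$, let $\mathcal A^\circ_{[i,j]}$ be the part of $\mathcal A_{[i,j]}$ annihilated by both $E_{\ge i+1}$ and $E_{\le j-1}$. Its elements have *width* $j-i+1$. Traceless diagonal one-site operators are given width one. Up to a scalar, every operator of finite range is a unique sum of such components.

Set
$$m_j=1-|x_j|^2\in[1-4/n,\,1),$$
and write $m_w$ and $m_v$ for its two values. Unitarity of the gates means $x_j+\bar x_j=-\beta|x_j|^2$. Suppose that $X\in\mathcal A_{\ge j+1}$ and $E_{\ge j+2}X=0$. Then Eq. (3) gives $E_{\ge j+1}(R_jXR_j^\dagger)=m_jX$. The part of $X$ that grows by one strand is therefore
$$F_j(X)=R_jXR_j^\dagger-m_jX,\qquad \|F_j(X)\|^2=(1-m_j^2)\|X\|^2. \tag{4}$$
For $X\in\mathcal A_{\le j}$ with $E_{\le j-1}X=0$ we define similarly
$$B_j(X)=R_j^\dagger XR_j-m_jX ,$$
which obeys the same norm identity. Both maps are injective, because $|m_j|<1$.

## III. Conserved charges on the two curves

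### A. Generating function

We use the logarithmic derivative of an inhomogeneous monodromy matrix, as in Refs. [2–4,12], with the staggering of Refs. [10,11]. Put
$$R_j(\xi)=e^{2i\arctan(\xi)\,u_j/\beta},\qquad a\oplus b=\frac{a+b}{1+cab},\qquad c=\frac{4-n}{n},$$
with $\xi\in\mathbb R\cup\{\infty\}$ and $a\ominus b=a\oplus(-b)$. The TL relations give
$$R_j(b)R_{j+1}(a\oplus b)R_j(a)=R_{j+1}(a)R_j(a\oplus b)R_{j+1}(b). \tag{5}$$

Let $\xi_w=\tan(\theta/2)$ and $\xi_v=\tan(\varphi/2)$. Suppose first that $c\ne0$ and $c\xi_w^2\neq1$, so that all the parameters below lie in a group under $\oplus$. The two curves are then
$$\xi_v=\xi_w\oplus\iota,$$
with $\iota=0$ for $w=v$ and $\iota=\infty$ for $\Phi=0$. In both cases $\iota\oplus\iota=0$.

Assign to the strands the rapidities $\rho_{2l}=\xi_w\oplus\iota_l$ and $\rho_{2l+1}=\iota_l$, where $\iota_l=\iota$ for odd $l$ and $\iota_l=0$ for even $l$. Let each gate exchange the rapidities of its two strands. Then every gate of $U_F$ equals $R_j(\rho_j\ominus\rho_{j+1})$ at the moment it acts. One period sends $\rho_j$ to $\rho_j\oplus\iota$.

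For $\mu\in\{0,\iota\}$ define
$$M_\mu(\epsilon)=\cdots R_{j+1}(\mu\oplus\epsilon\ominus\rho_{j+2})\,R_j(\mu\oplus\epsilon\ominus\rho_{j+1})\cdots,\qquad \mathcal Q_\mu(\epsilon)=M_\mu^{-1}\partial_\epsilon M_\mu .$$
The product is taken over a long interval, and boundary terms are dropped. By Eq. (5), conjugating $\mathcal Q_\mu$ with a layer of gates exchanges the rapidities within each pair. Hence
$$U_F\mathcal Q_\mu U_F^\dagger=\mathcal Q_{\mu\oplus\iota}.$$
The Taylor coefficients in $\epsilon$ of $\mathcal Q_0$ are thus conserved for $\iota=0$, and those of $\mathcal Q_0+\mathcal Q_\infty$ are conserved for $\iota=\infty$. Both series are translation invariant.

At each order, conservation is an identity in the TL algebra whose coefficients are continuous in $\beta$ and in the angles. It therefore extends to the cases left out above. For $n=4$, one takes $\beta\to2$ at fixed $\xi_w$ or $\xi_v$.

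It remains to check locality and independence. Let $p=2$ for $\iota=0$ and $p=4$ for $\iota=\infty$. The $j$th term of $\mathcal Q_0$ is a multiple of $u_j$, conjugated successively by the gates at positions $j-1,j-2,\dots$. The gates at positions divisible by $p$ equal $1+2i\epsilon u/\beta+O(\epsilon^2)$, so extending the support past one of them costs a power of $\epsilon$. The coefficient of $\epsilon^{k-1}$ therefore has width at most $pk+1$.

A component of exactly this width arises from $u_j-1/\beta$, with $p\mid j$, by applying maps of the form (4) and $k-1$ commutators $[u_i,\cdot\,]$. These commutators are injective, since Eq. (3) gives $\|[u_i,X]\|^2=2\|X\|^2$ on the domain of $F_i$. The component is thus nonzero, and it begins on an odd strand. The coefficients have distinct widths, which proves part 1.

### B. Explicit charges on the second curve

For $\Phi=0$, the first of these charges is the sum of all site translates of
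$$q=m_vu_1+R_1\Big\{\big(1-\tfrac4n\big)u_2+P_2\big[m_wu_3+R_3(\xi_w)u_4R_3(\xi_w)^\dagger\big]P_2\Big\}R_1^\dagger , \tag{6}$$
where $R_1=R_1(\xi_v)$ and $P_2=1-2u_2/\beta$. It contains four consecutive generators, so it lies outside the bilinear ansatz of Ref. [1].

For $n=3$ and $w\ne v$ there is also a shorter charge. Let $\omega=e^{2\pi i/3}$, $X|\sigma\rangle=|\sigma+1\rangle$ and $Z|\sigma\rangle=\omega^\sigma|\sigma\rangle$. Put $h_{2y-1}=X_y$, $h_{2y}=Z_y^\dagger Z_{y+1}$ and $a_j=i(h_j-h_j^\dagger)$. Then $h_jh_{j+1}=\omega h_{j+1}h_j$ and $u_j=(1+h_j+h_j^\dagger)/\sqrt3$.

Comparing the coefficients of $h_j^{\pm1}h_{j+1}^{\pm1}$ shows that
$$F_j(a_{j+1})=\nu_jB_{j+1}(a_j),\qquad \nu_j=\frac{x_j+\bar\omega\bar x_j}{x_{j+1}+\bar\omega\bar x_{j+1}},$$
precisely when $\Phi=0$. In that case
$$Q_{\rm odd}=\sum_{j\ \rm odd}\big(R_ja_{j+1}R_j^\dagger+\nu_jm_{j+1}a_j\big)=\sum_{j\ \rm odd}\big(\nu_jR_{j+1}^\dagger a_jR_{j+1}+m_ja_{j+1}\big). \tag{7}$$
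The even layer turns the second form into $\nu_1$ times the first form summed over even $j$. The odd layer acts in the same way, and $\nu_1\nu_2=1$, so $Q_{\rm odd}$ is conserved. It changes sign under $\sigma\to-\sigma$, and hence does not belong to the TL algebra.

## IV. Absence of other local charges

Let $Q_t$ be the image of a non-scalar $Q$ after $t$ layers, and suppose that the widths of all $Q_t$ are bounded. We show that $w=v$ or $\Phi=0$. The idea is to convert the longest strings of $Q_t$ into an identity between transfer matrices, and to test that identity on a ring with a single site.

### A. The longest strings

Let $\ell$ be the upper limit of the widths. After discarding finitely many layers, all widths are at most $\ell$.

Consider an interval $J=[i,j]$ covered by two or more gates of one layer. That layer preserves the sum of the four spaces $\mathcal A^\circ$ with left end $i$ or $i+1$ and right end $j-1$ or $j$. It also preserves the sum of all the remaining components.

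If $\ell=1$, the next kick produces a component of width two, by Eq. (4). If $\ell$ is even, a component of width $\ell$ is misaligned at both ends with either the next layer or the previous one. Applying that layer, or its inverse, then produces a nonzero component of width $\ell+2$. Hence $\ell=2k+1$ with $k\ge1$.

Now take $|J|=2k+2$. Let $X$ and $X'$ be the parts of the operator in the four spaces before and after the layer, and let $C$ denote conjugation by the inner gates of $J$. Then
$$C(R_iXR_i^\dagger)=R_{j-1}^\dagger X'R_{j-1}.$$
Neither $X$ nor $X'$ has a component on all of $J$. Applying $(1-E_{\ge i+1})(1-E_{\le j-1})$ therefore gives
$$C\,F_i(\psi)=B_{j-1}(\psi'), \tag{8}$$
where $\psi$ is the component of $X$ on $[i+1,j]$ and $\psi'$ is the component of $X'$ on $[i,j-1]$. Since $m_i=m_{j-1}$, these have equal norms.

Every longest component thus moves by one strand per layer, either to the left or to the right, and keeps its norm. After a reflection and a shift of the origin, we have nonzero $\psi_t\in\mathcal A^\circ_{[1-t,\,2k+1-t]}$, $t\geq0$, successively related by Eq. (8).

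### B. Light-cone form

For $0\le a\le k$, let $O(a,b)$ be the following operation at position $a-b$:

- for $a=0$, the map $F$, normalized to an isometry;
- for $0<a<k$, conjugation by the gate;
- for $a=k$, the adjoint of the normalized map $B$.

All of these are contractions, and they keep an operator in the spaces $\mathcal A^\circ$. Equation (8) implies $\psi_{t+1}=\prod_{a+b=t}O(a,b)\,\psi_t$.

If $a<a'$ and $b>b'$, then $O(a,b)$ and $O(a',b')$ act at positions at least two apart, and they commute. We may therefore reorder the operations by the value of $b$. Let $\Psi_b$ be obtained from $\psi_b$ by applying all $O(a,b')$ with $a+b'\ge b$ and $b'<b$. Then
$$\Psi_b\in\mathcal A^\circ_{[1-b,\,k+1-b]},\qquad \Psi_{b+1}=O(k,b)\cdots O(0,b)\Psi_b .$$

Further contractions take $\Psi_b$ to $\psi_{b+k}$, so $\|\Psi_b\|=\|\psi_b\|$. In particular $O(k,b)$ loses no norm, which means that its argument lies in the range of $B$. After rescaling the $\Psi_b$ with odd $b$, we obtain
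$$R_{k-1-b}\cdots R_{1-b}\;F_{-b}(\Psi_b)=B_{k-b}(\Psi_{b+1})\;R_{k-1-b}\cdots R_{1-b}. \tag{9}$$

The solutions of Eq. (9) form a finite-dimensional space. Two steps followed by a translation act on this space isometrically. We can thus choose a nonzero solution with $\Psi_{b+2}=z\Psi_b$ up to translation, where $|z|=1$.

### C. An intertwiner between two strips

A *strip* with $L$ layers has spins $\sigma_{l,b}$, where $0\le l\le L$ and $l+b$ is even. Layer $l$ consists of the ascending edges $(l-1,b)\to(l,b+1)$ and the descending edges $(l,b)\to(l-1,b+1)$. We use two kinds of layer:

- $V$ has weights $K$ on ascending edges and $W$ on descending edges;
- $\bar V$ has weights $\bar W$ on ascending edges and $\bar K$ on descending edges.

The spins in columns $0$ and $L$ are called outer spins. When they are fixed, the product of the weights is a matrix $\mathsf G_b$ from row $b$ to row $b+1$.

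Consider the strips
$$\Sigma_0=(V^{k-1}),\qquad \Sigma_1=(\bar V,V^k),\qquad \Sigma_2=(V^k,\bar V).$$
In $\Sigma_1$, take the functions that are independent of $\sigma_1$ in odd rows and supported on $\sigma_0=\sigma_2$ in even rows. By unitarity of the gates, they form an invariant copy of $\Sigma_0$. Let $H_1$ be the quotient, identified with the orthogonal complement.

In $\Sigma_2$, summing over $\sigma_k$, or restricting to $\sigma_{k-1}=\sigma_{k+1}$ in the other rows, is an intertwining map onto $\Sigma_0$. Let $H_2$ be its kernel. For each row and each choice of outer spins, $H_1$ and $H_2$ have the same dimension.

Now label the gaps around the strands of $\Psi_b$ by $r=0,\dots,k+1$. Every second gap contains a site, with ket spin $s_r$ and bra spin $s'_r$. In the two end gaps these spins coincide. Regard the matrix element of $\Psi_b$ as the entry of a matrix $\hat\Psi_b$ with
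$$\text{output }(\sigma_0,\dots,\sigma_{k+1})=(s'_1,s_0,s_1,\dots,s_k),$$
$$\text{input }(\sigma_0,\dots,\sigma_{k+1})=(s'_1,\dots,s'_k,s_{k+1},s_k),$$
where absent spins are omitted. The two conditions that define $\mathcal A^\circ$ say that $\hat\Psi_b$ maps $H_2$ to $H_1$ and vanishes on the complement of $H_2$.

On the left of Eq. (9), the conjugated gate supplies the layer $\bar V$, and the other $k$ gates supply $V^k$. The subtraction in $F$ is the projection onto $H_1$. The right side is read in the same way. Equation (9) thus becomes
$$\mathsf G^{(1)}_b\,\hat\Psi_b=\hat\Psi_{b+1}\,\mathsf G^{(2)}_b \tag{10}$$
for all values of the outer spins.

**Proposition.** *Suppose that $(m_w,m_v)\ne(0,0)$. Choose a subspace of $H_1$ for each row and each value of the outer spins, with period two in $b$. If this family is preserved by the matrices $\mathsf G_b^{(1)}$, it is either zero or all of $H_1$.*

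The proof is given in the Appendix. Until Sec. IV E we assume that $(m_w,m_v)\ne(0,0)$.

By Eq. (10), the ranges of the $\hat\Psi_b$ form such a family. Every nonzero solution is therefore invertible. For given $k$ and $z$ the solution is also unique up to a factor, since two independent solutions would have a singular nonzero combination. In particular, the global transposition $g$ of the spin values $1$ and $2$ multiplies it by $\pm1$.

### D. Test on a twisted ring

Close each strip by identifying row $2$ with row $0$ through $g$, and take the trace over the inner spins. Each layer then contributes an $n\times n$ matrix, such as $K(\sigma,\sigma')W(\sigma,g\sigma')$.

These matrices preserve the plane spanned by $|1\rangle+|2\rangle$ and $\sum_{\sigma\ge3}|\sigma\rangle$. Since $g$ acts trivially there, it does not matter which edge carries the twist. In an orthonormal basis of this plane, $V$ contributes
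$$\mathsf t=\frac{v-1}{n}\,\mathsf m(\kappa,w),\qquad 
\mathsf m(\kappa,w)=\begin{pmatrix}\kappa+w&\sqrt{2n-4}\\ \sqrt{2n-4}&\kappa w+n-3\end{pmatrix},$$
where $\kappa=(v+n-1)/(v-1)$. The layer $\bar V$ contributes $\mathsf t^\dagger$.

Traces are additive over an invariant subspace and its quotient. Since $\hat\Psi$ is invertible, the traces over $H_1$ and $H_2$ agree up to the phase $\zeta=\pm z$. Hence
$$\mathsf t^{k-1}(\mathsf t\mathsf t^\dagger-1)=\zeta\,(\mathsf t^\dagger\mathsf t-1)\,\mathsf t^{k-1}. \tag{11}$$

We use the following observation. Let $\mathsf a$ and $\mathsf b$ be complex symmetric $2\times2$ matrices with
$$\mathsf a^{k-1}(\mathsf a\mathsf b-1)=\zeta(\mathsf b\mathsf a-1)\mathsf a^{k-1},\qquad|\zeta|=1 .$$
*Then either they commute, or the eigenvalues of $\mathsf a$ have equal moduli.* To see this, multiply on the left by $\mathsf a$, which gives $\mathsf a^k(\mathsf{ab}-1)=\zeta(\mathsf{ab}-1)\mathsf a^k$. If $|\lambda_1|>|\lambda_2|$, diagonalize $\mathsf a$ by a complex orthogonal matrix. The $(1,2)$ entry gives $\mathsf b_{12}=0$, and symmetry gives $\mathsf b_{21}=0$.

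With $\eta=(\kappa-1)(w-1)$, the matrix $\mathsf m(\kappa,w)$ has
$$\lambda_1+\lambda_2=(\kappa+1)(w+1)+n-4,\qquad(\lambda_1-\lambda_2)^2=(\eta+n)^2-8\eta .$$
Its diagonal entries differ by $4-n-\eta$, so two such matrices commute exactly when they have the same $\eta$. The eigenvalues have equal moduli exactly when their sum vanishes, or when
$$\varrho=\frac{(\lambda_1-\lambda_2)^2}{(\lambda_1+\lambda_2)^2}$$
is real and non-positive.

Assume that $w\neq v$ and $\Phi\neq0$. For $\mathsf t$, the number $\eta=n(w-1)/(v-1)$ is not real, so $\mathsf t$ does not commute with $\mathsf t^\dagger$. Moreover,
$$\lambda_1+\lambda_2=\frac{\Phi}{v-1},\qquad \varrho=\frac{n^2(w+v-2)^2-8n(w-1)(v-1)}{\Phi^2}.$$
The number $\Phi^2/(wv)$ is real. The numerator of $\varrho$, divided by $wv$, has imaginary part
$$16n(n-2)\sin\tfrac\theta2\,\sin\tfrac\varphi2\,\sin\tfrac{\theta+\varphi}2 .$$
Equation (11) therefore forces $v=\bar w$.

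To exclude this line, we use an inversion relation of the kind familiar from the classical Potts model [13]. Regard $\mathsf G_b$ as a product of matrices on the descending edges and diagonal factors on the ascending edges. An outer spin is then an input or output if its edge is descending, and a control if its edge is ascending.

This square matrix is invertible. Its inverse is given by the same graph, with inverse matrices on descending edges and entrywise reciprocals on ascending edges. Thus $V$ acquires the weights $(1/K,W^{-1})$, and $\bar V$ acquires $(W,K)$. The inverses preserve the same subspaces and are again intertwined by $\hat\Psi$. Taking their twisted traces gives
$$\mathsf t'^{\,k-1}(\mathsf t'\mathsf t-1)=\zeta^{-1}(\mathsf t\mathsf t'-1)\,\mathsf t'^{\,k-1},\qquad \mathsf t'\propto\mathsf m(1/\kappa,\,2-n-w).$$

For $\mathsf t'$ we have $\eta'=n(w+n-1)/(v+n-1)$, which equals $\eta$ only if $w=v$. So $\mathsf t'$ does not commute with $\mathsf t$. The eigenvalue sum of $\mathsf m(1/\kappa,2-n-w)$ is $-\Phi/(v+n-1)\neq0$. At $v=\bar w$ the number $\Phi$ is real, and
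$$\varrho'=\frac{4n\left[(n-2)(n-1+\cos\theta)^2-2\sin^2\theta\right]}{\Phi^2}.$$
The bracket is at least $3\cos^2\theta+4\cos\theta+2$, which is positive. This contradicts the observation above and proves part 2 for $(m_w,m_v)\ne(0,0)$.

### E. Dual-unitary points, completeness and finite chains

If $m_w=m_v=0$ and $w\ne v$, then $n=3$ and $w=\bar v=e^{\pm2\pi i/3}$. This is the fractal Clifford regime of Ref. [1], and the standard argument for Clifford automata [14] applies.

In this regime $U_F$ permutes strings of clock and shift operators, up to phases. Encode their exponents as Laurent polynomials in $\lambda$ over $\mathbb F_3$. By Appendix D of Ref. [1], $U_F$ then acts as a $2\times2$ matrix with determinant $1$ and trace $1-\lambda-\lambda^{-1}$.

A nontrivial string of bounded length would recur up to a shift. Some $t$th power of the matrix would then have eigenvalues $\lambda^{\pm j}$, and the degree of its trace forces $j=\pm t$. The matrix itself would have eigenvalues $(\alpha\lambda)^{\pm1}$, with $\alpha$ a root of unity. Its trace would then have no constant term, which is false. This completes the proof of part 2.

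For part 3, let $Q$ be a translation-invariant charge with $\ell=2k+1$. Its longest left-moving component determines, injectively, a solution of Eq. (9) with $z=1$. By Sec. IV C, that component is unique up to a factor, and the same holds for the right-moving one. The coefficient of $\epsilon^{k-1}$ in $\mathcal Q_0$ and its mirror image supply nonzero components of these two kinds. Subtracting suitable multiples lowers $\ell$, and induction finishes the proof. ∎

The absence of charges carries over to long finite chains. For a fixed range $r$, conservation is a homogeneous linear system in which each equation involves finitely many components. Consider the values of the components at the origin that can be extended to solve all equations within distance $R$. They form a decreasing sequence of finite-dimensional spaces. The same is true for any finite window, so every element of the limiting space extends to the infinite chain.

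Away from the two curves, this space is therefore zero for some finite $R$. Consequently, a sufficiently long ring has no charge of range $r$. On an open chain, any such charge is confined to within a fixed distance of the ends.

## V. Discussion and conclusions

We have shown that the kicked Potts chain with $n\ge3$ has local charges precisely when $w=v$ or $\Phi=0$. These are the unitary continuations of the two solvable manifolds of the classical square-lattice model. The second curve corrects the statement in Ref. [1] that equal durations are necessary. It also shows that the absence of the shortest TL charge does not imply non-integrability for a circuit.

The necessity proof works because the range of the charge enters Eq. (11) only as an exponent. A single pair of $2\times2$ tests then covers all ranges at once.

Our results concern operators of strictly finite range. We have not addressed quasi-local charges. We have also not proved completeness on the second curve, where Eq. (7) shows that charges outside the TL algebra can occur.

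## Appendix: Proof of the Proposition

Put $L=k+1$ and $f_j=1-u_j/\beta$. Up to constant factors, the row matrices of $H_1$ are the matrix elements of
$$G_j=(1-m_j^2)^{-1/2}R_{j+L-2}\cdots R_{j+1}\mathcal T_j,\qquad j=-b,$$
$$\mathcal T_j=f_{j-1}R_j(u_{j-1}+\bar x_j)f_j=f_{j-1}(\bar x_j+x_ju_ju_{j-1})f_j .$$
Here $u_{j-1}+\bar x_j$ represents the layer $\bar V$. The TL relations give
$$\mathcal T_j^\dagger\mathcal T_j=(1-m_j)\big[f_j+(n-1)m_je_j\big],\qquad e_j=\frac{\beta f_ju_{j-1}f_j}{n-1}, \tag{A1}$$
and the mirror formula for $\mathcal T_j\mathcal T_j^\dagger$. The operator $e_j$ is a projector with $E_{\ge j}(e_j)=f_j/(n-1)$. Hence $E_{\ge j}(G_j^\dagger G_j)=f_j$. Since $1+(n-1)m_j>0$, the operator $G_j$ maps the range of $f_j$ bijectively onto that of $f_{j-1}$.

An invariant family is a sequence of projectors $\Pi_j\le f_j$ in $\mathcal A_{[j,j+L-1]}$, with period two up to translation, such that
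$$(1-\Pi_{j-1})G_j\Pi_j=0 .$$
By periodicity all $\tau(\Pi_j)$ are equal, so $G_j$ maps the range of $\Pi_j$ onto that of $\Pi_{j-1}$. We must show that $\Pi_j=0$ or $\Pi_j=f_j$.

### 1. Reducing families

Suppose first that $G_j\Pi_j=\Pi_{j-1}G_j$. We may take $L\ge2$ to be minimal for the support of the family, since the later gates drop out of this relation.

The projector $\Pi_j$ commutes with $G_j^\dagger G_j$. Therefore $\Pi_{j-1}=\mathcal U\Pi_j\mathcal U^\dagger$, where $\mathcal U$ is the product of the gates with the partial isometry in the polar decomposition of $\mathcal T_j$.

Let $L\ge3$, $l=j+L-1$ and $\Pi_j^\circ=(1-E_{\le l-1})\Pi_j$. Move the last gate $R_{l-1}$ to the other side of the relation and apply $1-E_{\le l-1}$. This shows that $B_{l-1}(\Pi^\circ_{j-1})$ and $\Pi^\circ_j$ have equal norms, so
$$\|\Pi_j^\circ\|^2=(1-m_{l-1}^2)\,\|\Pi^\circ_{j-1}\|^2 .$$
Since $(1-m_w^2)(1-m_v^2)<1$, periodicity gives $\Pi^\circ_j=0$ for all $j$. This contradicts minimality.

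For $L=2$, choose $j$ with $m_j\ne0$. By Eq. (A1) and its mirror, $\Pi_j$ commutes with $f_ju_{j-1}f_j$, and $\Pi_{j-1}$ commutes with $f_{j-1}u_jf_{j-1}$. One of these two projectors acts on a single site, and it commutes there with every $f|\sigma\rangle\langle\sigma|f$. The vectors $f|\sigma\rangle$ span the range of $f$, and no two of them are orthogonal. That projector is thus $0$ or $f$, and the family is trivial.

### 2. Reduction to the TL algebra

We use the usual fixed-state argument for quantum channels. The maps
$$\mathcal E_j(X)=E_{\le j+L-2}(G_jXG_j^\dagger)$$
are positive, preserve the trace of operators supported in $f_j$, and map TL elements to TL elements. Averaging the iterates of $f_j$ gives a periodic sequence of positive TL elements $\rho_j\neq0$ with $\mathcal E_j(\rho_j)=\rho_{j-1}$. Their supports form an invariant family in the TL algebra.

Suppose that all such TL families are trivial. Then $\rho_j$ has full support $f_j$. For an arbitrary invariant family, the operator $\mathcal E_j^*(f_{j-1}-\Pi_{j-1})$ is at most $f_j$ and annihilates $\Pi_j$. Hence $\mathcal E^*_j(\Pi_{j-1})\ge\Pi_j$, and
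$$\tau(\rho_{j-1}\Pi_{j-1})\ge\tau(\rho_j\Pi_j).$$
Periodicity forces equality. Since $\rho_j$ has full support, $\mathcal E_j^*(\Pi_{j-1})=\Pi_j$, which gives $\Pi_{j-1}G_j(f_j-\Pi_j)=0$. The family is then reducing, and hence trivial.

It therefore suffices to treat TL families. This already settles $L=2$, where $0$ and $f_j$ are the only TL projectors under $f_j$.

### 3. The case $n\ge4$

For $\beta\ge2$, both the Potts representation and the spin-$\tfrac12$ representation of the TL algebra are faithful $*$-representations [15]. We may thus place a spin $\tfrac12$ on each strand and take
$$u_j=|\phi\rangle\langle\phi|,\qquad |\phi\rangle=q^{1/2}|{\uparrow\downarrow}\rangle-q^{-1/2}|{\downarrow\uparrow}\rangle,\qquad q+q^{-1}=\beta .$$
The range of $f_j$ on its two strands has an orthonormal basis $\chi_0,\chi_1,\chi_2$, labelled by the number of down spins.

Take a nonzero family, and let $r$ be the least number of down spins that occurs in it. Suppose that $r\ge1$. Let $\Lambda_j$ and $\tilde\Lambda_j$ be the matrix elements of $G_j$ and $G_j^{-1}$ in which the entering strand and the leaving strand are both up. By minimality of $r$, no down spin can leave. So $\Lambda_j$ and $\tilde\Lambda_j$ are mutually inverse on the $r$-spin sector of the family.

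Both matrices are triangular in the product basis, because each transports down spins in only one direction. Divide each by its all-up entry; these two entries are reciprocal. A down spin outside the first two strands then contributes a factor of modulus $\sqrt{1-m}$ to a diagonal entry, where $m$ belongs to the gate that it meets.

For the first two strands, the entries of $\mathcal T_j$ on $\chi_0,\chi_1,\chi_2$ are $\bar x$, $(x+\bar x)/\beta$ and $x$. The inverse is
$$\mathcal T_j^{-1}=\bar x^{-1}f_j(1+\gamma u_{j-1}u_j)f_{j-1},\qquad \gamma=\frac{x+\bar x}{(n-1)x-\bar x},$$
with entries $\bar x^{-1}$ times $1$, $(1+\gamma)/\beta$ and $\gamma$. The squared moduli of the normalized factors are as follows.

| | $\chi_1$ | $\chi_2$ |
|---|---|---|
| $\Lambda$ | $1-m$ | $1$ |
| $\tilde\Lambda$ | $\dfrac1{1+(n-1)m}$ | $\dfrac{1-m}{1+(n-1)m}$ |

For $n\ge4$ we have $m_w,m_v\ge0$, and by assumption one of them is positive. Over two steps, each strand meets both values. With $r\ge1$, all eigenvalues of the two-step $\Lambda$ thus have modulus at most one, and all those of the two-step $\tilde\Lambda$ have modulus less than one. They cannot be mutually inverse on a nonzero subspace.

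Hence $r=0$, and the family contains the all-up vector. The complementary family $f_j-\Pi_j$ is invariant under the $G_j^\dagger$, and the same argument applies to it. The two families cannot both contain the all-up vector, so one of them is zero.

### 4. The case $n=3$

We use induction on $L$, starting from $L=2$. Choose $j$ so that the last strand is the left half of a site $y$. Then $\Pi_j$ is diagonal in $\sigma_y$. It amounts to three subspaces $S_1,S_2,S_3$ of $A$, the range of $f_j$ on the preceding sites. Let $D=\dim A$.

Write $G_{j-1}G_j=K_{y-1}W_{y-1,y}\,Y$. Here $Y:\mathbb C^3\otimes A\to A\otimes\mathbb C^3$ is the two-step operator for $L-1$ strands. With $W_s=\mathrm{diag}\,W(\cdot,s)$, invariance reads
$$Y(\mathbb C^3\otimes S_s)=\tilde S_s:=\bigoplus_{s'}S_{s'}\otimes W_s^{-1}K^{-1}|s'\rangle . \tag{A2}$$

**Relative position of the subspaces.** We use a Harder-Narasimhan argument. For real $\lambda$, the function
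$$A'\mapsto\sum_s\dim(S_s\cap A')-\lambda\dim A'$$
on subspaces $A'\subset A$ is supermodular. It therefore has a unique largest maximizer $A_\lambda$. By uniqueness, $A_\lambda$ is preserved by every symmetry of the triple, so its projector lies in $\mathcal A_{[j,j+L-2]}$.

For the triple on the left of Eq. (A2), the largest maximizer is $Y(\mathbb C^3\otimes A_\lambda)$. The subspace $A_\lambda\otimes\mathbb C^3$ has the same dimension and gives the same value for the triple $\tilde S_s$. The two subspaces are therefore equal. Thus $A_\lambda$ generates an invariant family for $L-1$ strands, and by induction $A_\lambda$ is $0$ or $A$.

Every triple of subspaces is a direct sum of one-dimensional triples and copies of three distinct lines in a plane [16]. The summands have slopes $\sum_s\dim S_s/\dim A$ equal to $0,1,\tfrac32,2$ or $3$. Since $A_\lambda$ is trivial for every $\lambda$, all summands have the same slope. Slopes $0$ and $3$ give the trivial families. We exclude the other three by comparing volumes.

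Let $J_s$ be the factor by which $Y$ changes volume on $\mathbb C^3\otimes S_s$. From $E_{\ge j}(Y^\dagger Y)=f_j$ and the inequality of arithmetic and geometric means, $J_s\le1$. By Eq. (A1),
$$\Delta:=|\det Y|^{2/(3D)}=\prod_m\frac{(1+2m)^{1/2}}{1+m},$$
where such products run over $m=m_w$ and $m=m_v$.

**Slope 1.** Here $A=S_1\oplus S_2\oplus S_3$. Let $\delta>0$ be the modulus of the determinant of the addition map $\bigoplus_sS_s\to A$, in orthonormal bases. For the left side of Eq. (A2), the corresponding number is $\delta^3|\det Y|/(J_1J_2J_3)$.

For the right side it is $\delta^3|\det Z|^D$, where $Z_{rs}=\bar W(r,s)\bar K(r,s')$. For each $s'$,
$$|\det Z|^2=|\det W|^2|K_{11}|^2|K_{12}|^4=\prod_m(1+2m)(1-m)^2 .$$
Hence $\Delta\le|\det Z|^{2/3}$, which is equivalent to
$$\prod_m\frac{1+2m}{(1+m)^2}\le\prod_m(1-m^2)^4 . \tag{A3}$$

**Slope 2.** The orthogonal complements of the $S_s$ have slope $1$. They satisfy Eq. (A2) with $(Y^{-1})^\dagger$ in place of $Y$. For $n=3$, inverting Eq. (A1) only replaces $e_j$ by $f_j-e_j$, up to normalization, and both have expectation $f_j/2$. We thus obtain Eq. (A3) again.

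**Slope 3/2.** Now $A=\mathbb C^2\otimes A_0$ and $S_s=l_s\otimes A_0$, with $l_1+l_2+l_3=0$ and $\det(l_1,l_2)=1$. Let $\delta>0$ be the product, over the three pairs, of the moduli of the determinants of $S_r\oplus S_s\to A$. The left side of Eq. (A2) gives $\delta^3|\det Y|^3/(J_1J_2J_3)^2$.

The right side gives $\delta^3|\det Z'|^{3D/2}$. Here $Z'$ is the following map on $\mathbb C^3\oplus\mathbb C^3$:
$$(a,b)\mapsto\big(N_1(\bar wa+b),\ N_2(a+\bar wb),\ N_3(a+b)\big),\qquad N_r=\sum_{s}\bar K(r,s)\,l_s\langle s| .$$
Take $\bar wa+b$ and $a+\bar wb$ as new variables. Up to sign, $\det Z'$ becomes $(\bar w-1)^3(\bar w+1)$ times the determinant of the three cofactor vectors of the $N_r$. These vectors are $\tfrac19(\bar v-1)^2(1,\bar\kappa,\bar\kappa)$ and its cyclic permutations. Therefore
$$|\det Z'|^2=\frac{|w-1|^6|w+1|^2|v-1|^6|v+1|^2}{27^2}=\prod_m(1+3m)(1-m)^3 .$$
From $J_s\le1$ we get $\Delta^6\le|\det Z'|^2$, that is,
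$$\prod_m\left[\frac{1+2m}{(1+m)^2}\right]^3\le\prod_m(1+3m)(1-m)^3 . \tag{A4}$$

**Both inequalities fail.** The factors on the two sides agree at $m=0$. We show that each left factor is strictly larger for every other $m\in[-\tfrac13,1)$. Note that
$$\frac{1+2m}{(1+m)^2}=1-\frac{m^2}{(1+m)^2}.$$

For Eq. (A3), this exceeds $1-m^2$ when $m>0$. When $m<0$ it is at least $1-\tfrac94m^2$, whereas $(1-m^2)^4\le1-\tfrac{10}3m^2$.

For Eq. (A4), the left factor is at least $1-3m^2/(1+m)^2$, and the right factor equals $1-m^2(6-8m+3m^2)$. It is therefore enough that
$$(1+m)^2(6-8m+3m^2)-3=(1-m)(3+7m)+m^3(3m-2)$$
be positive. On $[-\tfrac13,0]$ and on $[\tfrac23,1)$, the first term is positive and the second is non-negative. On $[0,\tfrac23]$, the first term exceeds $2$ and the second exceeds $-1$.

Since $(m_w,m_v)\ne(0,0)$, both Eq. (A3) and Eq. (A4) are false. This proves the Proposition. ∎
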